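\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\begin{document}
\title{Greedy lattice animals and paths are sub-ballistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every dimension $q\ge2$, greedy lattice animals and greedy self-avoiding paths with $n$ sites have diameter $o(n)$ almost surely. In fact, requiring a diameter of order $n$ strictly lowers the growth constant. The weights are i.i.d.\ and nonnegative. Their law can be any law for which the maximal weight grows linearly, provided that the atom at the top of its support, if there is one, is smaller than the site percolation threshold. The result is false when this atom is larger than the threshold. Assuming that a nearly optimal animal has linear diameter, we use thin parts of it to join distant points at subpolynomial cost. We then rule this out by planting extra weight along an optimal connection.
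\end{abstract}

\section{Introduction and main results}

Fix $q\ge2$ and give every site $x\in\Z^q$ a weight $X_x\ge0$, independently and with a common law $\nu$. A lattice animal is a finite connected set $\zeta\subset\Z^q$, and its weight is
\[
S(\zeta)=\sum_{x\in\zeta}X_x .
\]
Write $N(n)$ for the largest weight of an animal with $n$ sites that contains the origin, and $M(n)$ for the largest weight of a self-avoiding path with $n$ sites that starts there. The maximizers are called greedy animals and greedy paths.

These models go back to \citet{CGGK93} and \citet{GK94}, who proved under a moment condition that
\begin{equation}\label{eq:lln}
\frac{N(n)}n\to N,\qquad \frac{M(n)}n\to M\qquad\text{almost surely},
\end{equation}
for finite constants $N$ and $M$. \citet{M02} weakened the condition, and \citet{GGN24} showed that a second moment does not suffice in the plane. \citet{BSV26a,BSV26b} found the exact criterion: \eqref{eq:lln} holds with finite limits if and only if
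\begin{equation}\label{eq:J}
J_q(X_0):=\int_0^\infty \P(X_0>t)^{2/(q+1)}\,t^{(q-1)/(q+1)}\,dt<\infty .
\end{equation}

Much less is known about the maximizers than about their weight. \citet{L93} determined when $M<N$. \citet{DGK01} and \citet{H06} studied the heaviest animal in a box when the weights have both signs and the size is free. \citet{V25,V26} proved laws of large numbers for animals and paths that are required to reach a distant point. These works leave open the first question about the shape of a maximizer: does it reach distance of order $n$, as a directed path does?

The expected answer is no. A greedy path is the ground state of a self-avoiding polymer in a random potential, and its diameter is predicted to be a power of $n$ smaller than one \citep{LM91}. Exact enumeration suggests an exponent near $0.8$ in the plane \citep{SMR93}. For the uniform self-avoiding walk, the corresponding bound $o(n)$ is the theorem of \citet{DH13}. We prove this bound for greedy animals and paths, throughout the regime \eqref{eq:J}.

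Let $x_{\max}\le\infty$ be the supremum of the support of $\nu$, and let $p_c$ be the critical probability of site percolation on $\Z^q$. Our only other assumption is
\begin{equation}\label{eq:atom}
\P(X_0=x_{\max})<p_c .
\end{equation}
It holds for every unbounded law and every continuous law.

\begin{theorem}\label{thm:main}
Let $q\ge2$ and assume \eqref{eq:J} and \eqref{eq:atom}. For every $v>0$ there is $c>0$ such that almost surely, for all large $n$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every animal with $n$ sites that contains the origin and has diameter at least $vn$ has weight at most $(N-c)n$;
\item every self-avoiding path with $n$ sites that starts at the origin and has diameter at least $vn$ has weight at most $(M-c)n$.
\end{enumerate}
In particular, the largest diameter of a greedy animal or a greedy path with $n$ sites is almost surely $o(n)$.
\end{theorem}

A straight line with $n$ sites needs order $n/r$ balls of radius $r$ to cover it. The maximizers need far fewer, at all large scales simultaneously.

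\begin{theorem}\label{thm:cover}
Assume \eqref{eq:J} and \eqref{eq:atom}. For every $\eps>0$ there is $r_0$ such that almost surely, for all large $n$ and all $r\ge r_0$, every greedy animal and every greedy path with $n$ sites can be covered by at most $1+\eps n/r$ balls of radius $r$.
\end{theorem}

\begin{remark}
The threshold in \eqref{eq:atom} is sharp. If $\P(X_0=x_{\max})>p_c$, then with positive probability the origin lies in an infinite cluster of sites of weight $x_{\max}$. Shortest paths from the origin in this cluster are both greedy paths and greedy animals, and they have linear diameter by the site version of the theorem of \citet{AP96}. We do not treat the case of equality in \eqref{eq:atom}, and our proof gives no rate in the bound $o(n)$.
\end{remark}

The proof is by contradiction. Subtract the growth constant from every weight, and consider the expected loss in joining two points at distance $\ell$ using $O(\ell)$ sites. If Theorem \ref{thm:main} fails, there are nearly optimal animals of maximal positive speed. These must be straight. So thin tubes can often be crossed at little cost, and many disjoint thin tubes fit near any point. We deduce that the loss is $\ell^{o(1)}$. The comparison between greedy animals and last passage times in \citet{BSV26b} controls the parts of the animal that we discard, and it is the reason that no moment condition beyond \eqref{eq:J} is needed. We then show that $\ell^{\chi}$ weights on an optimal connection can be raised at a polynomial cost in probability, for some $\chi>0$. Joining such rare connections would beat the growth constant.

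Several ideas have precedents. Cutting a long optimal path to bound the cost of a short one is the method of \citet{A97}. Changing weights along an optimal path goes back to \citet{BK93}. That a rare favourable region can be placed in many locations was exploited for directed polymers by \citet{J22}. The closest result to our second step is the divergence of the non-random fluctuation in first-passage percolation, due to \citet{N19}.

\section{Pieces and connectors}

From now on \eqref{eq:J} is in force. We write $x=(x_1,x')$ with $x'\in\Z^{q-1}$, and call the sets $\{x_1=t\}$ layers. Diameters are Euclidean, and boxes are sets of lattice points.

For a random variable $Y\ge0$ put $\|Y\|=J_q(Y)^{(q+1)/(2q)}$. This quantity is monotone and positively homogeneous. Directly from the definition,
\begin{equation}\label{eq:norm}
\begin{gathered}
\P(Y>t)\le(2\|Y\|/t)^q,\qquad \|Y\vee Y'\|\le\|Y\|+\|Y'\|,\qquad \|\one_E\|\le\P(E)^{1/q},\\
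\|Y'\|\le s^{1/q}\|Y\|\quad\text{if }\P(Y'>t)\le s\,\P(Y>t)\text{ for all }t>0.
\end{gathered}
\end{equation}
We use the following known results. Let $N_Y(n)$ be the greedy animal weight for i.i.d.\ copies of $Y$, and let $L_Y(n)$ be the largest weight of an up-right path from $0$ to $(n-1,\dots,n-1)$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\limsup_n N_Y(n)/n\le C_q\|Y\|$ almost surely \citep[Theorem 1]{BSV26b}.
\item\label{F2} $\liminf_n \E L_Y(n)/n\ge c_q\|Y\|$, where $c_q>0$ (\citealp[Theorem 1]{BSV26a}; \citealp[Theorem 2]{BSV26b}).
\item\label{F3} The probability that several increasing events, depending on finitely many independent weights, occur on disjoint sets of sites is at most the product of their probabilities \citep{BK85,AGH18}.
\item\label{F4} A convex $\lambda$-Lipschitz function of independent variables in $[0,K]$ exceeds its median by $t$ with probability at most $4e^{-t^2/(16K^2\lambda^2)}$ \citep{T96}.
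\item\label{F5} In subcritical site percolation the size of the cluster of the origin has an exponential tail \citep[see][Chapter 6]{G99}.
\end{enumerate}

We treat the two models together. A \emph{piece} is a finite subtree $P$ of $\Z^q$ with two marked sites, its \emph{terminals}, which may coincide. In the animal model there is no further restriction, and $\mu=N$. In the path model the tree must be a path whose ends are the terminals, and $\mu=M$. The \emph{gain} of a piece with $|P|$ sites is
\[
g(P)=S(P)-\mu|P|.
\]
Two disjoint pieces with adjacent terminals can be joined into one. Deleting $j$ edges splits a piece into $j+1$ pieces, whose terminals we may choose freely in the animal model. For any forest with $n$ sites, some translate of the partition of $\Z^q$ into cubes of side $r$ cuts at most $n/r$ edges, because each edge is cut by a fraction $1/r$ of the translates.

For $v\ge0$ let
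\[
\psi(v)=\limsup_{n\to\infty}\frac1n\max\{g(P):\ 0\text{ is a terminal of }P,\ |P|=n,\ \diam P\ge vn\}.
\]
By the zero-one law this is almost surely a constant in $[-\infty,0]$. It is nonincreasing in $v$, and $\psi(0)=0$. Define the maximal speed
\[
v_*=\sup\{v\ge0:\psi(v)=0\}\in[0,1].
\]

A \emph{bridge from $x$ to $y$} is a piece with terminals $x$ and $y-e_1$ that lies in the layers $x_1,\dots,y_1-1$. A bridge from $x$ to $y$ and a bridge from $y$ to $z$ are disjoint, and they join into a bridge from $x$ to $z$. Let $P$ be a random bridge between two fixed points that takes finitely many values and is determined by the weights in its own layers. Then
\begin{equation}\label{eq:crit}
\E g(P)\le0 .
\end{equation}
Otherwise, joining consecutive independent translates of $P$ would contradict \eqref{eq:lln}.

Let $z_1=\ell\ge1$ and $|z'|_\infty\le\ell$. A \emph{connector} from $0$ to $z$ is a random bridge $P$ from $0$ to $z$ that is contained in the box
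\[
Q_\ell=[0,\ell)\times[-2\ell,2\ell]^{q-1}
\]
and is determined by the weights in $Q_\ell$. Its \emph{length} is $\ell$, its \emph{cost} is $-\E g(P)$ and its \emph{size} is $\E|P|$. We freely apply translations and lattice symmetries to connectors.

Given parameters $a\in(0,1)$, $D\ge1$ and $C_0\ge q$, let $\cH(R)$ be the following statement:
\begin{quote}
for every $z$ with $|z'|_\infty\le z_1=\ell$ and $1\le\ell\le R$, there is a connector from $0$ to $z$ with cost at most $D\ell^a$ and size at most $C_0\ell$.
\end{quote}
Constants $C,c$ may depend on $q,\nu,a,C_0$ and the model, but never on $D$. The next two theorems are proved in Sections \ref{sec:cheap} and \ref{sec:plant}.

\begin{theorem}\label{thm:cheap}
If $v_*>0$, there is $C_0$ such that for every $a\in(0,1)$, the statement $\cH(\infty)$ holds for some $D$.
\end{theorem}

\begin{theorem}\label{thm:notcheap}
Assume \eqref{eq:atom}. For every $C_0$ there is $a\in(0,1)$ such that $\cH(\infty)$ fails for every $D$.
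\end{theorem}

We need five lemmas, whose proofs close this section. The first two concern an animal that has been cut into few pieces. A \emph{score} is a translation invariant rule that assigns to each piece $P$ a nondecreasing function $\phi(P)$ of the weights on $P$. An \emph{$(n,r)$-family} is a family of at most $n/r$ disjoint pieces, all inside one animal that contains $0$ and has at most $n$ sites.

\begin{lemma}\label{lem:count}
Let $\phi$ be a score whose supremum over pieces with terminal $0$ has an exponential upper tail. For every $\eps>0$ there is $r$ such that almost surely, for all large $n$, every $(n,r)$-family satisfies $\sum_i\phi(P_i)\le\eps n$.
\end{lemma}

\begin{lemma}\label{lem:speed}
For every $\eps>0$ there are $\eps'>0$ and $r$ such that almost surely, for all large $n$, every $(n,r)$-family satisfies $\sum_i g(P_i)\le\eps n$, and
\[
\sum_i g(P_i)\ge-\eps'n\quad\Longrightarrow\quad\sum_i(\diam P_i-v_*|P_i|)_+\le\eps n .
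\]
\end{lemma}

The other three are consequences of having cheap connectors. A piece is \emph{anchored} in a box $Q$ if it is contained in $Q$ and both terminals lie on faces of $Q$. Let $Z(Q)$ be the maximum of $g(P)_+$ over such pieces.

\begin{lemma}\label{lem:ramp}
Assume $\cH(R)$, where $R\ge2$ is an integer, and let $i\ge2$. There is a connector from $0$ to $R(e_1+e_i)$, called a \emph{ramp}, with cost at most $CDR^a$ and size at most $CR$, which is contained in $Q_R\cap\{x_i\ge0\}$ and determined by the weights there.
\end{lemma}

\begin{lemma}\label{lem:box}
Assume $\cH(20R)$, and let $Q$ be a box with all sides between $2$ and $R$. Then $\|Z(Q)\|\le CDR^a$.
\end{lemma}

\begin{lemma}\label{lem:excess}
In the setting of Lemma \ref{lem:box}, assign $k$ translates of $Q$ to each $\ii\in\Z^q$, so that all the translates are disjoint. Put $t=C_1k^{1/q}DR^a$ for a suitable constant $C_1$. Almost surely the following holds for all large $j$. If $\Xi$ is an animal that contains $0$ and has at most $j$ sites, and $P_1,P_2,\dots$ are disjoint pieces, each anchored in a box assigned to a point of $\Xi$, then
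\[
\sum_i g(P_i)\one\{g(P_i)>t\}\le Ctj .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:cheap} and \ref{thm:notcheap} give $v_*=0$ in both models. So $\psi(v)<0$ for all $v>0$. Since every animal has a spanning tree, this proves (i) and (ii). The last assertion follows from \eqref{eq:lln}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $T$ be a greedy path, or a spanning tree of a greedy animal, so that $g(T)=o(n)$. Cut it by cubes of a large side $\rho$ into at most $n/\rho+1$ pieces. As $v_*=0$, Lemma \ref{lem:speed} gives $\sum_P(\diam P+1)\le\eps n/3$ for large $n$.

Let $r\ge3q\rho+6$, and take a maximal set of sites of $T$ at mutual distances greater than $r$. The balls of radius $r$ around them cover $T$. If there are at least two such sites, follow a path in $T$ from each one until it first reaches distance $r/3$. The pieces met by such a path satisfy $\sum(\diam P+1)\ge r/3$, and no piece meets two of the paths. Hence there are at most $\eps n/r$ sites.
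\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Suppose that an $(n,r)$-family has total score greater than $\eps n$, where $r\ge2/\eps$. Discard the pieces of negative score, and choose a terminal of each of the remaining $j\le n/r$ pieces. List these terminals in the order in which a walk around a spanning tree of the animal first visits them. This gives a sequence $y^0=0,y^1,\dots,y^j$ with $\sum_i|y^i-y^{i-1}|_1\le2n$. The number of such sequences is at most
\[
e^{2n/r}\Bigl(\sum_{z\in\Z^q}e^{-|z|_1/r}\Bigr)^j\le e^{2n/r}(3r)^{qn/r}.
\]
The integers $k_i=\lfloor\phi(P_i)\rfloor\ge0$ have sum at least $\eps n/2$. The events that some piece with terminal $y^i$ and at most $n$ sites has score at least $k_i$ occur disjointly. By \ref{F3}, this has probability at most $\prod_i Ae^{-bk_i}$, where $A\ge1$ and $b>0$ come from the exponential tail. Summing over the $k_i$ gives at most $(A')^{n/r}e^{-b\eps n/4}$, with $A'=A/(1-e^{-b/2})$. For large $r$, the sum over $j$ and over the sequences is exponentially small in $n$. Apply the Borel--Cantelli lemma.
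\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:speed}]
Put $v=v_*+\eps/2$, $b=\min\{1,-\psi(v)\}>0$ and $\eps'=b\eps/8$. By dominated convergence $\|(X_0-K)_+\|\to0$ as $K\to\infty$. By \ref{F1} we can therefore fix $K$ such that, for large $n$, the sum of $(X_x-K)_+$ over any animal that contains $0$ and has at most $n$ sites is at most $\eps'n$. Consider the score
\[
\phi(P)=\sum_{x\in P}(X_x\wedge K-\mu)+b(\diam P-v|P|)_+-\eps'|P|,
\]
and let $F_m$ be its maximum over pieces with terminal $0$ and $m$ sites. Treating the cases $\diam P\ge vm$ and $\diam P<vm$ separately gives $\limsup F_m/m\le-\eps'$ almost surely. So the median of $F_m$ is at most $-\eps'm/2$ for large $m$.

The function $F_m$ is convex and $\sqrt m$-Lipschitz in the truncated weights. By \ref{F4}, $\P(F_m\ge k)$ is exponentially small in $m+k$ for large $m$ and all $k\ge0$. The remaining $F_m$ are bounded. Thus Lemma \ref{lem:count} applies to $\phi$. For suitable $r$ and large $n$, every $(n,r)$-family satisfies
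\[
\sum_i g(P_i)+b\sum_i(\diam P_i-v|P_i|)_+\le3\eps'n .
\]
Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ramp}]
Start with the path $0,e_i,2e_i,e_1+2e_i$, which is a bridge from $0$ to $2(e_1+e_i)$. Put $R_0=2$ and $R_{j+1}=\min\{R,R_j+\lfloor R_j/2\rfloor\}$. Continue with connectors from $R_j(e_1+e_i)$ to $R_{j+1}(e_1+e_i)$ until $R$ is reached. Since $2(R_{j+1}-R_j)\le R_j$, their boxes lie in $Q_R\cap\{x_i\ge0\}$. Their lengths sum to less than $R$, and their costs are bounded by a geometric series.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
Let $Z^i$ be defined like $Z(Q)$, but using only pieces whose terminals differ in coordinate $i$. If the terminals of an anchored piece coincide, we can move one of them to a neighbour on the same face, adding that neighbour to the piece if necessary. Hence $Z(Q)\le\mu+\max_iZ^i$. By \eqref{eq:norm} and symmetry, it is enough to bound $\|Z^1\|$ for every box as in the statement.

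Take $Q\subset[0,R)^q$ with a corner at $0$. For $\ii\in\{0,\dots,n-1\}^q$ put
\[
z_\ii=(20R|\ii|_1,\,10R\,\ii'),
\]
and let $Z_\ii$ be the value of $Z^1$ in the box $z_\ii+Q$. These variables are i.i.d. Condition on the weights in all these boxes, and take an up-right path from $0$ to $(n-1,\dots,n-1)$ that maximizes $\sum Z_\ii$. We build a bridge for each $\ii$ on this path.

If $Z_\ii>0$, take a piece that attains it, with terminals $x,y$ such that $x_1<y_1$. If $y$ is not in the last layer of the box, then it lies on a face with outer normal $\pm e_i$ for some $i\ge2$. In that case attach, at the outer neighbour of $y$, a ramp of length $R$ that stays beyond this face. Do the same at $x$, in the direction $-e_1$, unless $x$ is in the first layer of the box. The two ramps are disjoint because $x_1<y_1$, and the result is a bridge. If $Z_\ii=0$, use instead a connector from $z_\ii-3Re_2$ to $z_\ii-3Re_2+Re_1$.

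The gap between two consecutive bridges has length between $17R$ and $20R$, and transversal displacement at most $16R$ in each coordinate. Fill it with a connector. Add connectors from $-20Re_1$ at the start and to $z_{(n-1,\dots,n-1)}+20Re_1$ at the end. All the ramps and connectors depend only on weights outside the boxes, and their positions are fixed by the conditioning. So their costs are unaffected by it, and \eqref{eq:crit} gives
\[
\E L_{Z^1}(n)-CDR^an\le0 .
\]
Now apply \ref{F2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:excess}]
Write $Z=Z(Q)$. By Lemma \ref{lem:box} we may choose $C_1$ so that $t\ge4k^{1/q}\|Z\|$. Then $k\P(Z>t)\le1/2$ by \eqref{eq:norm}. Let $Y_{\ii,m}$ be the largest $s>t$ such that there are $m$ disjoint pieces of gain at least $s$ anchored in the boxes assigned to $\ii$, with $Y_{\ii,m}=0$ if there is no such $s$. For $s\ge t$, \ref{F3} gives
\[
\P(Y_{\ii,m}>s)\le\bigl(k\P(Z>s)\bigr)^m\le2^{1-m}k\,\P(Z>s).
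\]
The outer inequality extends to $0<s<t$, where its left side is constant. Hence $\|Y_{\ii,m}\|\le2^{(1-m)/q}t$. The sum in the lemma is at most $\sum_m\sum_{\ii\in\Xi}Y_{\ii,m}$. Only finitely many $m$ contribute, and for each of them the field $(Y_{\ii,m})_\ii$ is i.i.d. Apply \ref{F1} and sum over $m$.
\end{proof}

\section{Cheap connectors from ballistic pieces}\label{sec:cheap}

In this section we assume $v_*>0$, fix $a\in(0,1)$, and set
\[
\theta=v_*/\sqrt q,\qquad C_0=4q/\theta .
\]
Note that $C_0$ does not depend on $a$. The next lemma, whose proof is postponed, improves the cost of connectors in the axis direction.

\begin{lemma}\label{lem:straight}
For every $\eps\in(0,1)$ there are integers $m$ and $r_0$, not depending on $D$, with the following property. If $r\ge r_0$ is an integer, $L=m^2r$ and $\cH(160L)$ holds, then for some $\lambda\in[2L,3L]$ there is a connector from $0$ to $\lambda e_1$ with cost at most $4\eps DL^a$ and size at most $3\lambda/\theta$.
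\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cheap}]
Let $K>160$ be a large constant, and take $m,r_0$ from Lemma \ref{lem:straight} with $\eps=1/K$. Put $\ell_0=Km^2r_0$. A deterministic shortest lattice path gives a connector of length $\ell$ with size at most $q\ell$ and cost at most $\mu q\ell$. So $\cH(\ell_0)$ holds if $D$ is large. We prove $\cH(\ell)$ for $\ell>\ell_0$ by induction.

Assume $\cH(\ell-1)$, and let $|z'|_\infty\le z_1=\ell$. Let $L$ be the largest multiple of $m^2$ with $L\le\ell/K$. Call the connector given by Lemma \ref{lem:straight} straight.

For each $i\ge2$ with $|z_i|\ge\lambda$, join $\lfloor|z_i|/\lambda\rfloor$ straight connectors, rotated to point in the direction of $z_ie_i$. The first coordinate on this chain stays within $2\lambda$ of its value at the terminals. At the two ends attach ramps of length $2\lambda+1$ that stay in the half-spaces beyond the ends. The ramp at the start goes in the direction $-e_1$, and the other in the direction $e_1$. The result is a bridge across $4\lambda+1$ layers, with a deterministic displacement within $CL$ of $z_ie_i$.

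Join these bridges in turn, starting at $0$. We arrive within $CL$ of $(0,z')$. Continue with straight connectors in the direction $e_1$, and reach $z$ with a last connector of length at most $CL$. Every site on which the construction depends is in the layers $0,\dots,\ell-1$ and within $CL$ of $[0,\ell]\times[-\ell,\ell]^{q-1}$. So for large $K$ it is a connector.

We have used at most $q\ell/\lambda\le qK$ straight connectors. The cost and the size are therefore at most
\[
(4qK\eps+C)DL^a\le CK^{-a}D\ell^a
\qquad\text{and}\qquad
\frac{3q\ell}{\theta}+CL\le\Bigl(\frac34C_0+\frac CK\Bigr)\ell .
\]
Here $C$ does not depend on $K$. For large $K$ this proves $\cH(\ell)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:straight}]
We will choose an integer $k\ge8$, then $m\ge k$, and then $r_0$. Constants $C$ do not depend on these choices or on $\eps$. Put
\[
\eta=m^{-5},\qquad\Delta=DL^a .
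\]

By the definition of $v_*$, almost surely there are pieces $T=T_n$, for $n$ in an infinite set, with terminal $0$ and $n$ sites, together with sites $x^n,y^n\in T_n$ and a unit vector $u$, such that
\[
g(T_n)\ge-o(n),\qquad (y^n-x^n)\cdot u\ge(v_*-o(1))n .
\]
Below we use Lemmas \ref{lem:speed} and \ref{lem:excess} and \ref{F1} for countably many choices of their data. Fix a configuration of weights for which the $T_n$ exist and all these almost sure statements hold, along with their images under lattice symmetries. After applying a symmetry we may assume $u_1=|u|_\infty$, so that $v_*u_1\ge\theta$. Choose $\beta\in\mathbb Q^{q-1}$ with $|\beta|_\infty\le1$ and $|\beta-u'/u_1|\le\eta$, and write
\[
x^\perp=x'-\beta x_1 .
\]
Steps 1--5 use this one configuration, with $n\to\infty$ and everything else fixed, to prove a lower bound on a probability. Step 6 uses only that bound.

\medskip\noindent\textbf{Step 1: $T$ is straight.}
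Cut $T$ by cubes of side $r$, deleting at most $n/r$ edges, and call the resulting pieces \emph{fine}. The \emph{backbone} is the oriented path in $T$ from $x^n$ to $y^n$. For a fine piece $P$, let $d(P)$ be the sum of the steps of the backbone that start in $P$. Since $T$ is a tree, these steps are consecutive, so $|d(P)|\le\diam P+1$.

Let $\eps_1=\eta^2/25$, and let $\tilde d(P)$ be the point nearest to $d(P)$ in the ball of radius $v_*|P|$ about $0$. Choose $r_0\ge2/\eps_1$ so large that Lemma \ref{lem:speed}, with $\eps_1$, applies to the fine pieces. Then
\[
\sum_P|d(P)-\tilde d(P)|\le2\eps_1n,
\qquad\text{and hence}\qquad
\sum_P\bigl(v_*|P|-\tilde d(P)\cdot u\bigr)\le3\eps_1n .
\]
Also $|\tilde d(P)-v_*|P|u|^2\le2v_*|P|\,(v_*|P|-\tilde d(P)\cdot u)$. By the Cauchy--Schwarz inequality, $\sum_P|d(P)-v_*|P|u|\le(2\eps_1+\sqrt{6\eps_1})n\le\eta n$. Define
\[
\err(P)=\bigl|d(P)-v_*|P|u\bigr|+\eta|P| .
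\]
As $|u^\perp|\le\eta$, we obtain
\begin{equation}\label{eq:err}
\sum_P\err(P)\le2\eta n,\qquad |d(P)^\perp|\le C\err(P),\qquad\theta|P|\le d(P)_1+\err(P).
\end{equation}
In particular $|P|\le C\err(P)$ if $P$ misses the backbone. We extend $d$ and $\err$ additively to unions of fine pieces.

\medskip\noindent\textbf{Step 2: $T$ meets few elongated cells.}
Let $h$ be a multiple of $L$, and let $w$ be an integer with $\max\{r,\eta h\}\le w\le h$. Put $\Pi(x)=(x_1/h,\,x^\perp/w)$. By \eqref{eq:err}, the polygonal line from $\Pi x^n$ with steps $\Pi d(P)$, taken in the order of the backbone, has length at most $n/h+C\eta n/w\le Cn/h$. The image of every fine piece on the backbone is within distance $C$ of this line. The other fine pieces form trees attached to those on the backbone. These trees have at most $C\eta n$ edges in total, so their images have total length at most $Cn/h$. Translate each of these images by at most $C$ to attach it to the line. It follows that $\Pi(T)$ is within distance $C$ of a connected set of length at most $Cn/h$.

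A \emph{pattern} is a family of disjoint translates $z+Q$ of a finite set $Q$, where $z$ runs over a coset of $L\Z\times(w\Z)^{q-1}$ and $\Pi(Q)$ is within distance $C$ of $0$. Assign $z+Q$ to the point $\lfloor\Pi z\rfloor\in\Z^q$. Every point receives exactly $h/L$ translates. By the previous paragraph,
\begin{equation}\label{eq:cells}
\begin{gathered}
\text{the translates that meet $T$ are assigned to points of an animal}\\
\text{that contains $0$ and has at most $Cn/h$ sites.}
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 3: highways.}
Among the walls of the cubes in Step 1 that are orthogonal to $e_1$, keep every $m^2$-th one. This can be done so that at most $n/L$ edges of $T$ are cut. The kept walls divide $\Z^q$ into slabs of $L$ layers. They divide $T$ into at most $n/L+1$ pieces, which we call \emph{blocks}.

A block $B$ is a \emph{highway} if $\err(B)\le r$ and the backbone enters $B$ from the previous slab and leaves it for the next slab. We take the sites of entry and exit as its terminals, so it is a bridge across its slab. Since $d(B)_1=L$, \eqref{eq:err} shows that every highway satisfies
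\begin{equation}\label{eq:thin}
|B|\le2L/\theta,\qquad|x^\perp-y^\perp|\le Cr\quad\text{for all }x,y\in B .
\end{equation}

Let $B$ be any other block that contains neither $x^n$ nor $y^n$. Either $d(B)_1\le1$, or $d(B)_1=L$ and $\err(B)>r$. In both cases $d(B)_1\le1+m^2\err(B)$. The blocks containing $x^n$ and $y^n$ have $d(B)_1\le L$. By \eqref{eq:err},
\begin{equation}\label{eq:rest}
\sum_{B\text{ not a highway}}|B|\le C\bigl(n/L+L+m^2\eta n\bigr)\le Cn/m^3 .
\end{equation}
For large $m$, the highways thus contain at least $n/2$ sites, so there are at least $\theta n/(4L)$ of them.

\medskip\noindent\textbf{Step 4: many highways are cheap.}
We first bound the gain of the other blocks. At most two of them contain a terminal of $T$. By Lemma \ref{lem:speed} their gain is at most $o(n)$, and we set them aside. The terminals of the rest can be taken at ends of cut edges, hence in the first or last layer of their slab.

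Consider the remaining blocks with at most $r$ sites. Each is anchored in a translate of $[0,r)\times[0,8r)^{q-1}$ that lies in its slab and meets the first or last layer of the slab. We can take these translates from $2^q$ patterns with $(h,w)=(L,8r)$, using the two sides of the slabs and transversal shifts in $\{0,4r\}^{q-1}$. Apply Lemma \ref{lem:excess} with one box per point, and use \eqref{eq:cells}. Since there are at most $n/L+1$ blocks, the total gain of these small blocks is at most
\[
CDr^an/L=Cm^{-2a}\Delta n/L .
\]

By \eqref{eq:rest}, at most $Cn/(mL)$ of the remaining blocks that are not highways have more than $r$ sites. Cut them by a suitable transversal grid of mesh $8L$. This produces at most $Cn/(mL)$ pieces, each anchored in a translate of $[0,L)\times[0,8L)^{q-1}$. By \eqref{eq:thin}, every highway has transversal extent at most $2L$ in each coordinate, so it is also anchored in such a translate. All these translates can be taken from $2^{q-1}+1$ patterns with $(h,w)=(kL,8L)$. Apply Lemma \ref{lem:excess} with $k$ boxes per point, so that $t\le Ck^{1/q}\Delta$. By \eqref{eq:cells}, the gains of these pieces and highways that exceed $t$ sum to at most $Ctn/(kL)$.

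Let $G$ be the number of highways with gain at least $-\eps\Delta$. Adding up all the blocks, and using $m\ge k$, we get
\[
-o(n)\le g(T)\le-\eps\Delta\Bigl(\frac{\theta n}{4L}-G\Bigr)+tG+C\bigl(k^{1/q-1}+m^{-2a}\bigr)\frac{\Delta n}L+o(n).
\]
As $q\ge2$, we can fix $k$ so that $C(k^{1/q-1}+m^{-2a})\le\eps\theta/8$ for all large $m$. Then $G\ge2c_1n/L$, where $c_1>0$ depends on $\eps$ but not on $m$, $r$ or $D$.

Between two highways in the same slab, the backbone crosses that slab backwards. A block in which it does so has $\err(B)\ge L$, so there are at most $2\eta n/L$ such blocks. Hence, for large $m$, at least $c_1n/L$ different slabs contain a highway with gain at least $-\eps\Delta$.

\medskip\noindent\textbf{Step 5: thin tubes are often open.}
Consider the tube
\[
\mathcal T=\{x:\ 0\le x_1<L,\ |x^\perp|_\infty\le C_2r\}.
\]
Call a translate of $\mathcal T$ \emph{open} if it contains a bridge across its $L$ layers with at most $2L/\theta$ sites and gain at least $-\eps\Delta$. Let $p$ be the probability that $\mathcal T$ is open.

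If $C_2$ is a large integer constant, \eqref{eq:thin} shows that each highway lies in a tube $z+\mathcal T$ with $z'\in(r\Z)^{q-1}$. Put $w=3C_2r$. These tubes belong to $(3C_2)^{q-1}$ patterns with parameters $(L,w)$. By \eqref{eq:cells}, \eqref{eq:norm} and \ref{F1}, at most $Cp^{1/q}n/L$ open tubes of these patterns meet $T$. Comparing with Step 4 gives
\[
p\ge p_0:=(c_1/C)^q>0 .
\]
The number $p_0$ does not depend on $m$, $r$ or $D$.

\medskip\noindent\textbf{Step 6: the connector.}
Examine the $m$ disjoint tubes $\mathcal T+jwe_2$, $1\le j\le m$. If one of them is open, cross the layers $0,\dots,L-1$ by a bridge that witnesses this. Otherwise cross them by $m$ connectors of length $mr$ through the points
\[
\bigl(jmr,\lfloor jmr\beta\rfloor\bigr)-3mwe_2,\qquad0\le j\le m .
\]
The $e_2$-component of $x^\perp$ is positive on the tubes and negative on the boxes of these connectors. So the connectors are independent of the event that they are needed, which has probability at most $(1-p_0)^m$. Together they have cost at most $m\Delta$ and size at most $C_0L$.

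Put $\ell=4mw=12C_2L/m$. Join $-\ell e_1$ to the start of the chosen crossing, and join its end to $(L+\ell,\lfloor L\beta\rfloor)$, by two connectors of length $\ell$. These use layers that have not been examined. The cost and the size of the resulting bridge are at most
\[
\bigl(\eps+m(1-p_0)^m+Cm^{-a}\bigr)\Delta
\qquad\text{and}\qquad
\bigl(2/\theta+C_0(1-p_0)^m+C/m\bigr)L .
\]
For large $m$ these are at most $2\eps\Delta$ and $3L/\theta$. Follow this bridge by a second copy with all transversal coordinates reflected. We obtain the required connector, with $\lambda=2L+4\ell$.
\end{proof}

\section{Planting weights on an optimal bridge}\label{sec:plant}

Raising one prescribed weight on an optimal bridge costs a constant factor in probability. The next lemma shows that polynomially many can be raised at a polynomial cost, provided that the bridge has little entropy across a typical layer. We state it abstractly and prove it after Theorem \ref{thm:notcheap}.

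Let $\Gamma$ be a finite set, and let $U=(U_1,\dots,U_n)$ have independent entries, each uniform on $(0,1)^\Gamma$. Let $\Sigma=\Sigma(U)\in\Gamma^n$ and $\cL=\cL(U)\subset\{1,\dots,n\}$ be measurable functions of $U$. Fix $p\in(0,1)$. For $\xi\subset\{1,\dots,n\}$, let $U^\xi$ be obtained from $U$ by multiplying the coordinate $U_t(\Sigma_t)$ by $p$ for every $t\in\xi$. We write $H(\cdot\mid\cdot)$ for conditional Shannon entropy, and $U_{\le s}=(U_t)_{t\le s}$.

\begin{lemma}\label{lem:plant}
For all $A,\delta>0$ there is $\chi=\chi(A,\delta,p)\in(0,1)$ such that the following holds for all $n\ge n_0(A,\delta,p)$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Sigma(U^\xi)=\Sigma(U)$ for all $U$ and $\xi$;
\item $\sum_{s=1}^nH(\Sigma_{\le s}\mid U_{\le s})\le An\log n$;
\item $\E|\cL|\ge\delta n$.
\end{enumerate}
Let $E$ be a measurable set such that $U^\xi\in E$ whenever $|\xi\cap\cL(U)|\ge n^\chi$. Then $\P(U\in E)\ge n^{-2}$.
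\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:notcheap}]
Suppose that $\cH(\infty)$ holds with parameters $a,D,C_0$, and put $B=C_0+1$. We will verify the hypotheses of Lemma \ref{lem:plant} with $A,\delta,p$ independent of $a$ and $D$, and reach a contradiction for $a=\chi/4$.

By \eqref{eq:atom} there are $\alpha<\alpha'<x_{\max}$ with $\P(X_0>\alpha)<p_c$. Put $p=\P(X_0\ge\alpha')\in(0,1)$. Write $X_x=\varphi(U_x)$, where the $U_x$ are independent and uniform on $(0,1)$, and $\varphi(s)=\inf\{t\ge0:\P(X_0>t)\le s\}$. Multiplying $U_x$ by $p$ does not decrease $X_x$, and it makes $X_x\ge\alpha'$. Number the layers of $Q_n$ from $1$ to $n$, and identify each with $\Gamma=[-2n,2n]^{q-1}$.

Let $T$ maximize $g(T)-Dn^{a-1}|T|$ among the bridges from $0$ to $ne_1$ in $Q_n$. To break ties, give the edges of $Q_n$ distinct powers of $2$ as labels, and minimize the sum of the labels. Comparison with the connector from $\cH(\infty)$ gives
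\[
\E g(T)-Dn^{a-1}\E|T|\ge-BDn^a .
\]
By \eqref{eq:crit} we have $\E g(T)\le0$. By Lemma \ref{lem:box} and \eqref{eq:norm} we have $\E g(T)_+\le\E Z(Q_n)\le CDn^a$. Therefore
\begin{equation}\label{eq:T}
\E|T|\le Bn,\qquad\E|g(T)|\le CDn^a .
\end{equation}
Fix an ordering of the sites of $Q_n$, to be chosen below, and let $\Sigma_t$ be the first site of $T$ in layer $t$. If $g(T)\ge-n^{2a}$, let $\cL$ be the set of $t$ for which this site has weight at most $\alpha$. Otherwise let $\cL=\emptyset$.

\medskip\noindent\textbf{Condition (a).}
Raising weights on $T$ increases the objective of $T$ at least as much as that of any other bridge. So $T$ remains a maximizer, and no new maximizer appears. Hence $T$ and $\Sigma$ are unchanged.

\medskip\noindent\textbf{Condition (b).}
For $s<n$, let $T^-$ consist of the sites and edges of $T$ in the first $s$ layers. Let $E_s$ be the set of edges of $T$ between layers $s$ and $s+1$. Every component of $T^-$ is attached to an edge of $E_s$. The \emph{state} of $T$ at $s$ is the set $E_s$, together with its partition according to these components.

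If another bridge from $0$ to $ne_1$ in $Q_n$ has the same state, its left part can be substituted for $T^-$. The result is a tree, because contracting the left components gives the same graph as before. In the path model it is a path with the same ends, because each site keeps the degree it had in one of the two paths. The objective and the labels are additive. So $T^-$ is the best left part with the given state, and it is determined by the state and $U_{\le s}$.

There are at most $|\Gamma|^{2j}$ states with $|E_s|=j$, and $1\le j\le|\Gamma|$. Thus
\[
H(\Sigma_{\le s}\mid U_{\le s})\le(1+2\E|E_s|)\log|\Gamma| .
\]
The term $s=n$ vanishes and $\sum_s|E_s|\le|T|$. So \eqref{eq:T} gives (b) with $A=A(q,B)$.

\medskip\noindent\textbf{Condition (c).}
Call a site \emph{low} if its weight is at most $\alpha$. By \ref{F5}, Lemma \ref{lem:count} applies to the score $|P|\one\{P\text{ has no low site}\}$. Take an integer $r$ from that lemma with $\eps=1/(8B)$, and form $\lfloor n/r\rfloor$ disjoint groups of $r$ consecutive layers. If $T$ has no low site in a group, then it contains a path there with $r$ sites, none of them low. By \eqref{eq:T} and Lemma \ref{lem:count}, for large $n$ it holds with probability at least $1/3$ that $|T|\le2Bn$ and that at least $n/(2r)$ layers contain a low site of $T$.

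On this event at least $n/(4r)$ of those layers contain at most $8Br$ sites of $T$. For a uniformly random ordering of $Q_n$, the expected number of $t$ for which $\Sigma_t$ is low is therefore at least $n/(96Br^2)$. Fix an ordering that achieves this bound. By \eqref{eq:T}, $\P(g(T)<-n^{2a})\to0$. So (c) holds for large $n$ with $\delta=1/(100Br^2)$.

\medskip\noindent\textbf{The contradiction.}
Take $\chi$ from Lemma \ref{lem:plant}, and let $a=\chi/4$. Passing from $U$ to $U^\xi$ raises $g(T)$ by at least $(\alpha'-\alpha)|\xi\cap\cL|$. So for large $n$, with probability at least $n^{-2}$, the box $Q_n$ contains a bridge from $0$ to $ne_1$ with gain at least
\[
(\alpha'-\alpha)n^\chi-n^{2a}\ge cn^\chi .
\]
The box $Q=[0,n)\times[0,5n^3)^{q-1}$ contains $n^2$ disjoint translates of $Q_n$. A bridge across any of them is anchored in $Q$. Hence $\P(Z(Q)\ge cn^\chi)\ge1-1/e$. Now \eqref{eq:norm} and Lemma \ref{lem:box} give $n^\chi\le CDn^{3\chi/4}$, which is false for large $n$.
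\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plant}]
We construct a random set $\xi$ one scale at a time. Occasionally we double the set, which squares our bound on the likelihood ratio of $U^\xi$. At all other scales we randomize its position, which halves that bound.

Consider pairs $y=(u,\sigma)\in((0,1)^\Gamma)^n\times\Gamma^n$, and give this space the product of Lebesgue and counting measure. The law of $Y=(U,\Sigma)$ is the restriction of this measure to the graph of $\Sigma$. Let $\Theta_\xi$ multiply $u_t(\sigma_t)$ by $p$ for each $t\in\xi$ and leave all other coordinates unchanged. This map is injective and multiplies measure by $p^{|\xi|}$. By (a), it maps the graph of $\Sigma$ into itself.

\medskip\noindent\textbf{Step 1: conditional densities are bounded at most scales.}
For integers $s\le t$ put
\[
\rho_{s,t}(y)=\P(\Sigma_{\le s}=\sigma_{\le s}\mid U_{\le t}=u_{\le t}),\qquad
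h(s,t)=H(\Sigma_{\le s}\mid U_{\le t})=-\E\log\rho_{s,t}(Y).
\]
Here $\rho_{s,t}$ is defined by integrating over the remaining coordinates of $U$, and indices outside $\{1,\dots,n\}$ are ignored. The function $\bar h(\ell)=\sum_{s\in\Z}h(s,s+\ell)$ is nonnegative and nonincreasing, and $\bar h(0)\le An\log n$ by (b).

For an integer interval $I=(s,s+\ell]$ define
\[
\pi_I=\frac{\rho_{s+\ell,s+2\ell}}{\rho_{s-\ell,s}},\qquad W_I=|\log\pi_I(Y)|,
\]
with $\pi_I=0$ where the denominator vanishes. Then $\pi_I$ is the conditional density of
\begin{equation}\label{eq:new}
\bigl(U_{(s,s+2\ell]},\,\Sigma_{(s-\ell,s+\ell]}\bigr)\qquad\text{given}\qquad\bigl(U_{\le s},\,\Sigma_{\le s-\ell}\bigr).
\end{equation}
Write $\log\pi_I(Y)=F-F'$, where
\[
F=\log\frac{\rho_{s-\ell,s+2\ell}(Y)}{\rho_{s-\ell,s}(Y)},\qquad
F'=\log\frac{\rho_{s-\ell,s+2\ell}(Y)}{\rho_{s+\ell,s+2\ell}(Y)}\ge0 .
\]
Summing over $\sigma_{\le s-\ell}$ shows that $\E e^{-F}\le1$. Hence $\E F\ge0$ and $\E|F|\le\E F+2$. Each of $\E F$ and $\E F'$ sums over $s\in\Z$ to $\bar h(\ell)-\bar h(3\ell)$. Thus
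\[
\sum_{s=0}^{n-1}\E W_{(s,s+\ell]}\le2n+2\bigl(\bar h(\ell)-\bar h(3\ell)\bigr).
\]

Let $k=\lfloor\frac12\log_{16}n\rfloor$. Choose $j\in\{0,\dots,k-1\}$ and $s\in\{0,\dots,n-1\}$ uniformly, independently of each other and of $U$, and put $W=W_{(s,s+16^j]}$. Summing the last display over $\ell=16^j$ gives $\E W\le A'$ for a constant $A'=A'(A)$. Therefore $\sum_{i\ge0}2^i\,\P(W>2^i)\le2A'$. Put $\eps_0=\delta/4000$. Only boundedly many terms of this series exceed $\eps_0$. So there is $\tau\ge3$, bounded above by a constant $\tau_1(A,\delta,p)$, such that
\begin{equation}\label{eq:tau}
\P(W>\tau)\le\eps_0/\tau,\qquad e^{-\tau}\le\eps_0/\tau,\qquad\Lambda_0:=4e^{3\tau}\ge1/p .
\end{equation}

\medskip\noindent\textbf{Step 2: rules and their loads.}
A \emph{rule} on $I=(s,s+\ell]\subset\{1,\dots,n\}$ is a probability distribution $\kappa(\cdot,y)$ on the subsets of $I$ that depends measurably on $y_{\le s+\ell}$ only. Its \emph{load} is the function
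\begin{equation}\label{eq:load}
f_\kappa(y)=\sum_{\xi\ne\emptyset}p^{-|\xi|}\,\kappa(\xi,\Theta_\xi^{-1}y),
\end{equation}
where a term is $0$ if $y$ is not in the range of $\Theta_\xi$. A change of variables, together with (a), gives
\begin{equation}\label{eq:change}
\E\sum_{\xi\ne\emptyset}\kappa(\xi,Y)\one\{U^\xi\in E\}\le\E\bigl[f_\kappa(Y)\one\{U\in E\}\bigr]\le\P(U\in E)\sup f_\kappa .
\end{equation}

On an interval of length $1$ we use the rule that always selects the whole interval. Its load is at most $1/p\le\Lambda_0$. Now let $I=(s,s+16\ell]$. Its \emph{children} are
\[
I_i=(s+2i\ell,\;s+(2i+1)\ell],\qquad0\le i\le7 .
\]
Suppose that they carry rules $\kappa_i$ with loads at most $\Lambda$, where $\Lambda\ge\Lambda_0$. We describe two rules on $I$.

\emph{Doubling.} Take the union of independent samples $\xi_0$ and $\xi_1$ from $\kappa_0$ and $\kappa_1$. Since $\kappa_0$ does not depend on the coordinates in $I_1$, the load is at most
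\[
\sum_{\xi_0}p^{-|\xi_0|}\kappa_0(\xi_0,\Theta_{\xi_0}^{-1}y)\sum_{\xi_1}p^{-|\xi_1|}\kappa_1(\xi_1,\Theta_{\xi_1}^{-1}\Theta_{\xi_0}^{-1}y)\le(1+\Lambda)^2\le2\Lambda^2 .
\]

\emph{Spreading.} Define $f_i$ by \eqref{eq:load}, with $\kappa_i(\xi,y)\one\{\pi_{I_i}(y)\ge e^{-\tau}\}$ in place of $\kappa(\xi,y)$. Then $f_i\le\Lambda$, and $f_i$ depends only on $y_{\le s+(2i+2)\ell}$. Call $y$ \emph{good for $I$} if
\[
\pi_{I_i}(y)\ge e^{-\tau}\quad\text{and}\quad f_i(y)\le e^{3\tau}\qquad\text{for all }0\le i\le7,
\]
and \emph{bad for $I$} otherwise. This depends only on $y_{\le s+16\ell}$. The rule chooses $i$ uniformly and samples from $\kappa_i$. If $y$ is good, it keeps the sample. If $y$ is bad, it keeps the sample with probability $1/8$ and otherwise returns $\emptyset$.

Consider the load of this rule at $y$. The terms for which $\Theta_\xi^{-1}y$ is bad contribute at most $\Lambda/8$. Suppose that $\xi\subset I_i$ and that $\Theta_\xi^{-1}y$ is good. For $j<i$ the function $f_j$ does not depend on the coordinates in $I_i$, so $f_j(y)=f_j(\Theta_\xi^{-1}y)\le e^{3\tau}$. These terms therefore contribute at most
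\[
\frac18\sum_{i=0}^7f_i(y)\,\one\{f_j(y)\le e^{3\tau}\text{ for all }j<i\}\le e^{3\tau}+\frac\Lambda8,
\]
because at most one summand exceeds $e^{3\tau}$. So the load is at most $e^{3\tau}+\Lambda/4\le\Lambda/2$.

We also need to know that $Y$ is usually good. Fix the conditioning variables in \eqref{eq:new} for the interval $I_i$, and integrate over the other variables listed there. Both $f_i$ and $\pi_{I_i}$ are functions of the variables in \eqref{eq:new}, and for $\xi\subset I_i$ the map $\Theta_\xi$ involves only the integration variables. Hence
\[
\int f_i=\sum_{\xi\ne\emptyset}\int\kappa_i(\xi,\cdot)\one\{\pi_{I_i}\ge e^{-\tau}\}\le e^\tau\int\pi_{I_i}=e^\tau .
\]
It follows that $\E[f_i(Y)\one\{\pi_{I_i}(Y)\le e^\tau\}]\le e^{2\tau}$. By Markov's inequality,
\begin{equation}\label{eq:bad}
\P(Y\text{ is bad for }I)\le\sum_{i=0}^7\bigl(\P(W_{I_i}>\tau)+e^{-\tau}\bigr).
\end{equation}

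\medskip\noindent\textbf{Step 3: iteration.}
Let $d=1+\lceil\log_2(2\Lambda_0)\rceil$, so that $d\le6\tau$. Define rules on all intervals of length $16^j$, for $1\le j\le k$, by doubling when $j\equiv1\pmod d$ and spreading otherwise. A doubling raises the bound on the load from $\Lambda_0$ to $2\Lambda_0^2$, and the next $d-1$ steps bring it back to $\Lambda_0$. So every load is at most $2\Lambda_0^2$. The number $k'$ of doubling levels is at least $k/d$.

Choose $s$ uniformly from $\{0,\dots,n-16^k\}$, independently of $U$. Sample $\xi$ from the rule on $(s,s+16^k]$, evaluated at $Y$. To count the points of $\xi$, follow an independent random line of descent from this interval. At a doubling level choose uniformly among the first two children, and at a spreading level among all eight. Let $t$ be the point at which the line ends. Let $b$ be the number of its intervals, at spreading levels, for which $Y$ is bad. Induction on the level, with $Y$ and $s$ fixed, gives
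\[
\E|\xi\cap\cL|=2^{k'}\,\E\bigl[8^{-b}\,\one\{t\in\cL\}\bigr].
\]

The offsets from $s$ along the line are independent of $s$ and $U$. By (c),
\[
\P(t\in\cL)\ge(\delta n-16^k)/n\ge\delta/2 .
\]
Likewise, at each level the left endpoint of the $i$-th child takes any given value in $\{0,\dots,n-1\}$ with probability at most $2/n$. So \eqref{eq:tau} and \eqref{eq:bad} give $\E b\le24k\eps_0/\tau$, and hence
\[
\P\bigl(b>k/(6d)\bigr)\le864\eps_0\le\delta/4 .
\]
Put $\chi=1/(100\tau_1)$. Since $k\ge\frac18\log_2n-1$ and $d\le6\tau_1$, for large $n$ we obtain
\[
\E|\xi\cap\cL|\ge\frac\delta4\,2^{k/d}\,8^{-k/(6d)}=\frac\delta4\,2^{k/(2d)}\ge2n^\chi .
\]
As $|\xi|\le n$, the event $|\xi\cap\cL|\ge n^\chi$ has probability at least $1/n$. On this event $\xi\ne\emptyset$ and $U^\xi\in E$. Averaging \eqref{eq:change} over $s$, we conclude that
\[
\P(U\in E)\ge\frac1{2\Lambda_0^2\,n}\ge n^{-2}.\qedhere
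\]
\end{proof}

\end{document}
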